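\documentclass[fontsize=10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,mdframed,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\fst}{first}
\DeclareMathOperator{\lst}{last}

\begin{document}
\title{Guillotine rectangulations and mesh patterns:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asinowski, Cardinal, Felsner, and Fusy proved that the weak and the strong rectangulation
of a permutation are guillotine exactly when the permutation avoids two mesh patterns of size five.
We give a short, self-contained proof of their theorem.
Each cell of the diagonal rectangulation is labeled by the first or by the last entry of the
permutation within an interval of values.
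With this description, a single extremal choice produces either a cut or one of the two patterns.
No windmills, posets, or alternating paths are needed.
We also recover, separately, the correspondence between the two patterns and the two kinds of windmills.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rectangulation} is a tiling of a rectangle by finitely many rectangles.
It is \emph{guillotine} if it can be taken apart by successive straight cuts,
each running across an entire piece.
Rectangulations are often studied through permutations.
Law and Reading~\cite{LR12} defined a mapping $\gamma_w$ from permutations onto
\emph{weak} (or diagonal) rectangulations, and Reading~\cite{R12} refined it to a mapping
$\gamma_s$ onto \emph{strong} (or generic) rectangulations.
Ackerman, Barequet, and Pinter~\cite{ABP06} matched weak guillotine rectangulations with
separable permutations.

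For the strong case, Merino and M\"utze found two mesh patterns $p_1,p_2$ experimentally, and
conjectured that forbidding them in $2$-clumped permutations gives a class in bijection with strong
guillotine rectangulations (see~\cite[Section~5.2]{ACFF}).
Asinowski, Cardinal, Felsner, and Fusy~\cite[Section~5.1]{ACFF} proved more:
for \emph{every} permutation $\pi$, the rectangulations $\gamma_w(\pi)$ and $\gamma_s(\pi)$
are guillotine if and only if $\pi$ avoids $p_1$ and $p_2$.

Their proof is the only earlier one known to us.
It starts from the theorem that a rectangulation is guillotine if and only if it has no \emph{windmill}.
To get a windmill from a pattern, it follows a spiral of segments.
To get a pattern from a windmill, it uses the description of the fibers of $\gamma_w$ by linear
extensions of a poset, and locates rectangles by means of alternating paths.

\paragraph{Our results.}
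We prove the same theorem (Theorem~\ref{thm:main}) directly from the definitions, with none of these tools.
The main step is to take two values $b<d$, as close as possible, such that $b$ precedes all larger
values and $d$ follows all smaller ones.
If $d=b+1$, there is a cut between them; otherwise they are the $2$ and the $4$ of an occurrence of $p_1$.
In the other direction, an occurrence of $p_1$ gives four rectangles that together obstruct all cuts.
The finer statement of~\cite{ACFF}, that each pattern detects one kind of windmill,
is proved afterwards (Proposition~\ref{prop:windmill}).

Some ingredients are not new.
Lemma~\ref{lem:cells} restates the construction of diagonal rectangulations from twin binary
trees~\cite{FFNO11,LR12}, using the classical link between Cartesian trees and range minima~\cite{V80,GBT84}.
Lemma~\ref{lem:sep} is a form of a folklore criterion for guillotine cutting.
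The adjustment of an occurrence of $p_1$ that leads to~\eqref{eq:tight} is modeled on the
first step of the proof in~\cite{ACFF}.

\medskip
Section~\ref{sec:bg} contains the definitions, Section~\ref{sec:weak} the two lemmas,
and Section~\ref{sec:guil} the proof of the theorem, followed by the discussion of windmills.

\section{Definitions and basics}\label{sec:bg}

\subsection{Rectangulations and weak equivalence}

As usual, no four rectangles of a rectangulation share a point.
A \emph{segment} is a maximal line segment made of sides of rectangles and not lying on the outer boundary.
A \emph{cut} is a segment that joins two opposite sides of the boundary.
A rectangulation is \emph{guillotine} if it has just one rectangle, or has a cut
that divides it into two guillotine rectangulations.

The order ``on the left of'' is the transitive closure of the relation
``the right side of $r$ and the left side of $r'$ lie on one segment''.
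The order ``below'' is defined analogously.
Two rectangulations are \emph{weakly equivalent} if some bijection between their rectangles preserves
both orders, and \emph{strongly equivalent} if it also preserves adjacency.

Being guillotine depends only on the weak class.
Indeed, suppose that two nonempty disjoint sets $A,B$ of rectangles together tile a box.
Then a vertical cut of the box has $A$ on its left and $B$ on its right if and only if
each member of $A$ is on the left of each member of $B$.
(Given the cut, pass from rectangle to rectangle through it; the converse is immediate.)
The same holds for horizontal cuts, so the recursive cutting can be read off the two orders.

\subsection{Permutation patterns}

Fix $\pi=\pi_1\ldots\pi_n\in S_n$. We call its values \emph{labels}, and all intervals are intervals of labels.
Write $x\prec y$, or say that $x$ \emph{precedes} $y$ and $y$ \emph{follows} $x$,
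if $x$ occurs before $y$ in $\pi$.
For an interval $I$, let $\fst I$ and $\lst I$ be the labels of $I$ that occur first and last in $\pi$.

The two mesh patterns are
\[
\begin{array}{l}
p_1=\big(25314,\ \{(0,3),(0,4),(1,3),(4,2),(5,1),(5,2)\}\big),\\[2pt]
p_2=\big(41352,\ \{(0,1),(0,2),(1,2),(4,3),(5,3),(5,4)\}\big).
\end{array}
\]
Here a pair $(i,j)$ forbids further entries that lie both in the $i$th gap of positions and in the
$j$th gap of values of the occurrence, gaps being numbered from $0$.
Thus an occurrence of $p_1$ consists of labels $a<b<c<d<e$ with $b\prec e\prec c\prec a\prec d$ such that
\begin{equation}\label{eq:p1}
\begin{array}{ll}
\text{all labels in $(a,b)$ precede $d$,}\quad & \text{all labels in $(b,c)$ precede $a$,}\\
\text{all labels in $(c,d)$ follow $e$,} & \text{all labels in $(d,e)$ follow $b$.}
\end{array}
\end{equation}
The pattern $p_2$ is the reverse of $p_1$:
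$\pi$ contains $p_2$ if and only if $\pi_n\ldots\pi_1$ contains $p_1$.

\subsection{Mappings $\gamma_w$ and $\gamma_s$ from permutations to rectangulations}

Take an $n\times n$ grid square, with rows numbered from the top and columns from the left.
Let $C_{i,k}$ be the cell in row $i$ and column $k$.
Let $H_k$ be the line between rows $k$ and $k+1$, and $V_k$ the line between columns $k$ and $k+1$.

Both mappings insert rectangles $r_1,\ldots,r_n$ in the order given by $\pi$.
The auxiliary labels $0$ and $n+1$ count as inserted from the start,
and a \emph{run} is a maximal interval of inserted labels.
The covered region is bounded from the NE by a descending staircase.
Its convex corners, the \emph{peaks}, correspond in order to the runs,
and between consecutive peaks there is a \emph{valley}.

\begin{mdframed}
\textbf{Forward algorithm.}
Initially the peaks are the NW and SE corners of the square. For $j=\pi_1,\ldots,\pi_n$:
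\begin{enumerate}
\item Let $P$ and $Q$ be the peaks of the runs just before and just after $j$.
Put the SW corner of $r_j$ in the valley between them.
\item If $j-1$ is already inserted, align the top side of $r_j$ with $P$.
Otherwise, this side starts a new horizontal segment below $P$.
\item If $j+1$ is already inserted, align the right side of $r_j$ with $Q$.
Otherwise, this side starts a new vertical segment to the left of $Q$.
\item The NE corner of $r_j$ becomes the peak of the run that now contains $j$.
\end{enumerate}
For $\gamma_w(\pi)$, the new segments are drawn on $H_{j-1}$ and $V_j$, respectively.
For $\gamma_s(\pi)$, they start on the right side of the rectangle at $P$ and on the top side of the
rectangle at $Q$, respectively.
\end{mdframed}

These are Algorithms WF and SF of~\cite{ACFF}, where a peak is named after the most recently
inserted label of its run.
The two versions differ only in where new segments are drawn, so the same sides of rectangles
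lie on common segments in both outputs.
Hence $\gamma_s(\pi)$ is weakly equivalent to $\gamma_w(\pi)$.
(In the original definition of $\gamma_s$ in~\cite[Section~3]{R12}, this holds by construction.)

\section{Weak rectangulations}\label{sec:weak}

From now on, $r_j$ is the rectangle with label $j$ in the grid drawing of $\gamma_w(\pi)$.

\subsection{The label of a cell}

\begin{lemma}\label{lem:cells}
For $1\le x\le y\le n$, the cell $C_{y,x}$ lies in $r_{\fst[x,y]}$,
and the cell $C_{x,y}$ lies in $r_{\lst[x,y]}$.
\end{lemma}

\begin{proof}
The peak of a run $[s,t]$ is always the NE corner of $C_{s,t}$,
where row $0$ is read as row $1$ and column $n+1$ as column $n$.
This holds initially, and steps 2--4 preserve it.
Consider the insertion of $j$.
Let $u<j<v$ be the nearest labels inserted earlier, and let $[s,t]$ be the run that $j$ creates.
Then $r_j$ occupies rows $s,\ldots,v-1$ and columns $u+1,\ldots,t$.
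If $j=\fst[x,y]$, then $u<x\le j\le y<v$, so $r_j$ contains $C_{y,x}$.
If $j=\lst[x,y]$, then $s\le x\le j\le y\le t$, so $r_j$ contains $C_{x,y}$.
\end{proof}

For example, the cells of $\gamma_w(25314)$ have the labels
\[
\begin{array}{|ccccc|}
\hline
1&1&1&4&4\\
2&2&3&4&4\\
2&2&3&4&4\\
2&2&3&4&4\\
2&2&5&5&5\\
\hline
\end{array}
\]
Since $r_j$ is a rectangle containing $C_{j,j}$, it has a cell in column $k$ if and only if it contains
$C_{j,k}$, and similarly for rows. So, for $x\le y$, Lemma~\ref{lem:cells} gives
\begin{equation}\label{eq:reach}
\begin{array}{ll}
r_x\text{ reaches column }y\iff x=\lst[x,y],\quad & r_x\text{ reaches row }y\iff x=\fst[x,y],\\[2pt]
r_y\text{ reaches column }x\iff y=\fst[x,y],      & r_y\text{ reaches row }x\iff y=\lst[x,y].
\end{array}
\end{equation}
The lemma also shows that reversing $\pi$, which exchanges $\fst$ with $\lst$ and $p_1$ with $p_2$,
reflects $\gamma_w(\pi)$ in the NW--SE diagonal.

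\subsection{Separating lines}

An interval $I=[x,y]$ is \emph{separated} if some line $V_k$ or $H_k$ with $x\le k<y$
crosses the interior of no rectangle $r_j$ with $j\in I$.
The labels on the two sides of this line are then $[x,k]$ and $[k+1,y]$, because $r_j$ contains $C_{j,j}$.

\begin{lemma}\label{lem:sep}
The rectangulation $\gamma_w(\pi)$ is guillotine if and only if every interval of at least two labels
is separated.
\end{lemma}

\begin{proof}
If $\gamma_w(\pi)$ is guillotine, take the smallest piece of its recursive cutting that contains all
$r_j$ with $j\in I$. The line along which this piece is cut separates $I$.
Conversely, if the rectangles of an interval tile a box, then a separating line cuts it into two such boxes.
Starting from $[1,n]$, we continue until only single rectangles remain.
\end{proof}

\section{Guillotine rectangulations}\label{sec:guil}

\subsection{Characterization by mesh patterns}

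\begin{theorem}[Asinowski, Cardinal, Felsner, and Fusy~\cite{ACFF}]\label{thm:main}
For every $\pi\in S_n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\gamma_w(\pi)$ is guillotine;
\item[(ii)] $\gamma_s(\pi)$ is guillotine;
\item[(iii)] $\pi$ contains neither $p_1$ nor $p_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) agree, since the two rectangulations are weakly equivalent.
By Lemma~\ref{lem:sep}, it remains to show that some interval of at least two labels is not separated
if and only if $\pi$ contains $p_1$ or $p_2$.

\smallskip
$(\Rightarrow)$
Suppose that $I=[x,y]$, with $x<y$, is not separated.
Reversing $\pi$ if necessary, assume $\fst I<\lst I$.
Among all pairs $b<d$ in $I$ with
\[
b=\fst[b,y]\qquad\text{and}\qquad d=\lst[x,d],
\]
choose one with $d-b$ minimal. Such pairs exist, since $\fst I$ and $\lst I$ form one.

If $d=b+1$, then by~\eqref{eq:reach} no $r_j$ with $j\in[x,b]$ reaches column $d$,
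and no $r_j$ with $j\in[d,y]$ reaches column $b$.
Then $V_b$ separates $I$, a contradiction.
So there is a label $c\in(b,d)$, and $b\prec c\prec d$. Put
\[
e=\fst[b+1,y]\qquad\text{and}\qquad a=\lst[x,d-1].
\]
We have $e\ne d$ because $c\prec d$, and $e<d$ would make $e,d$ a closer pair. Hence $e>d$.
Likewise $a\ne b$ because $b\prec c$, and $a>b$ would make $b,a$ a closer pair. Hence $a<b$.
Now $b\prec e\prec c\prec a\prec d$, all labels in $(b,e)$ follow $e$, and all labels in $(a,d)$ precede $a$.
This implies~\eqref{eq:p1}, so $\pi$ contains $p_1$.

\smallskip
$(\Leftarrow)$
Reversing $\pi$ if necessary, let $a<b<c<d<e$ be an occurrence of $p_1$.
All labels in $[b,c]$ precede $a$, so $\lst[a,c]$ lies in $[a,b)$ and therefore precedes $d$.
All labels in $[c,d]$ follow $e$, so $\fst[c,e]$ lies in $(d,e]$ and therefore follows $b$.
Taking these two labels as the new $a$ and $e$, we have $a<b<c<d<e$ and
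\begin{equation}\label{eq:tight}
a=\lst[a,c],\qquad e=\fst[c,e],\qquad a\prec d,\qquad b\prec e.
\end{equation}
Let $f=\fst[a,e]$ and $g=\lst[a,e]$.
Then $f<c$, since $b$ precedes all of $[c,e]$, and $g>c$, since $d$ follows all of $[a,c]$.
By~\eqref{eq:reach},
\[
\begin{array}{ll}
r_a\text{ spans columns }a,\ldots,c,\qquad & r_e\text{ spans columns }c,\ldots,e,\\
r_g\text{ spans rows }a,\ldots,c,          & r_f\text{ spans rows }c,\ldots,e.
\end{array}
\]
Every line $V_k$ or $H_k$ with $a\le k<e$ crosses one of these four rectangles,
so $[a,e]$ is not separated.
\end{proof}

\noindent\textit{Remark.}
Reading~\cite[Theorem~4.1]{R12} proved that $\gamma_s$ restricts to a bijection from the $2$-clumped
permutations, $\mathsf{Av}(24\underline{51}3,\,42\underline{51}3,\,3\underline{51}24,\,3\underline{51}42)$,
onto the strong rectangulations.
As in~\cite{ACFF}, combining this with Theorem~\ref{thm:main} gives the bijection conjectured by
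Merino and M\"utze.

\subsection{Windmills}

This subsection is not needed for Theorem~\ref{thm:main}.
A \emph{windmill} consists of four segments that enclose a rectangular region,
each ending in the interior of the next one around the region.
It is \emph{clockwise} if the left segment ends on the top one, and \emph{counterclockwise} otherwise.
The example in Section~\ref{sec:weak} has a clockwise windmill around $r_3$.

\begin{proposition}[{\cite[Section~5.1]{ACFF}}]\label{prop:windmill}
The rectangulation $\gamma_w(\pi)$ has a clockwise windmill if and only if $\pi$ contains $p_1$,
and a counterclockwise windmill if and only if $\pi$ contains $p_2$.
\end{proposition}

\begin{proof}
By reversal, it suffices to prove the first statement.
Compare neighboring cells using Lemma~\ref{lem:cells}.
The line $V_k$ divides two rectangles in row $i\le k$ if and only if $k+1=\lst[i,k+1]$,
and in row $i>k$ if and only if $k=\fst[k,i]$.
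The same holds for $H_k$ and column $i$, with $\fst$ and $\lst$ exchanged.
In particular, each grid line carries at most one segment, and this segment crosses the diagonal.

It follows that $V_b,H_a,V_{d-1},H_{e-1}$ carry the left, top, right, and bottom segments
of a clockwise windmill if and only if the following hold:
\begin{enumerate}
\item[(A)] $a<b<d-1<e-1$, the smallest label greater than $a$ that follows $a$ is $d$,
and the largest label less than $e$ that precedes $e$ is $b$;
\item[(B)] $b+1=\lst[a+1,b+1]$ and $d-1=\fst[d-1,e-1]$.
\end{enumerate}
Indeed, (A) says that the top segment ends on $V_{d-1}$ and the bottom one on $V_b$.
It implies $b+1\prec a$ and $e\prec d-1$.
Given this, (B) says that the left segment ends on $H_a$ and the right one on $H_{e-1}$.
Finally, each of these endpoints is interior to a perpendicular segment,
which must be the only segment on its line.

$(\Rightarrow)$ Condition (A), with $c=b+1$, gives $b\prec e\prec c\prec a\prec d$ and~\eqref{eq:p1}.

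$(\Leftarrow)$ An occurrence of $p_1$ yields labels satisfying~\eqref{eq:tight}.
Replace $d$ by the smallest label greater than $a$ that follows $a$,
and $b$ by the largest label less than $e$ that precedes $e$.
We still have $a<b<c<d<e$, so (A) holds.
Now choose a quadruple satisfying (A) with $e-a$ minimal. We claim that it satisfies (B).

Suppose that $a'=\lst[a+1,b+1]$ is not $b+1$. Since $b\prec e\prec b+1$, we have $a'<b$.
Since $a'\prec a\prec d$, the smallest label $d'>a'$ that follows $a'$ exists and lies in $(b+1,d]$.
Then $a',b,d',e$ satisfy (A), contrary to minimality.
Symmetrically, suppose that $e'=\fst[d-1,e-1]$ is not $d-1$.
Then $e'>d$, and the largest label $b'<e'$ that precedes $e'$ lies in $[b,d-1)$.
So $a,b',d,e'$ satisfy (A), again contrary to minimality.
\end{proof}

\noindent\textit{Remark.}
Condition (A) is the auxiliary pattern $q_1$ of~\cite{ACFF}, and the minimal choice of $e-a$ takes the place
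of the spiral used there.
Theorem~\ref{thm:main} and Proposition~\ref{prop:windmill} together show that $\gamma_w(\pi)$
is guillotine if and only if it has no windmill.
Thus the known criterion (see~\cite{ABP06}) from which the earlier proof starts is here a consequence.

\end{document}
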